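\documentclass[11pt,leqno]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newcommand{\rr}{\mathbb R}
\newcommand{\rn}{\mathbb R^n}
\newcommand{\rmm}{\mathbb R^m}
\newcommand{\cq}{\mathcal Q}
\newcommand{\cd}{\mathcal D}
\newcommand{\ch}{\mathcal H}
\newcommand{\cm}{\mathcal M}
\newcommand{\cc}{\mathcal C}
\newcommand{\hp}{\widehat\varphi}
\newcommand{\one}{\mathbf 1}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\diam}{\operatorname{diam}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
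\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)}}

\begin{document}

\title{Composition Operators with Arbitrary Symbols on $\cq_\alpha(\rn)$:\\
A Complete Characterization and a Transition at $\alpha=1/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{13.8cm}
{\small {\bf Abstract.}
Liu and Xiao recently determined which quasisymmetric mappings act boundedly by composition on $\cq_\alpha(\rn)$. We solve the composition problem with no hypothesis on the symbol. For any measurable map $\varphi:\rmm\to\rn$, the operator $f\mapsto f\circ\varphi$ is bounded from $\cq_\alpha(\rn)$ to $\cq_\gamma(\rmm)$ if and only if an explicit counting function of $\varphi$ satisfies a Choquet integral bound with respect to $(n-2\alpha)$-dimensional Hausdorff content. For $\gamma=\alpha$ the answer changes its nature at $\alpha=1/2$. When $\alpha\le1/2$, boundedness is equivalent to an inequality for the contents of preimages of pairs of sets, analogous to Gotoh's criterion for $\mathrm{BMO}$. When $\alpha>1/2$, that inequality is sufficient but not necessary, as a symbol built from an unpredictable random walk shows. Instead, boundedness is equivalent to a first-order Sobolev condition on $\varphi$. As an application, every $K$-quasiregular self-map of the Riemann sphere sends $\cq_\alpha(\rr^2)$ into $\cq_{\alpha/(K-(K-1)\alpha)}(\rr^2)$, and this index is the best possible.

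\smallskip
{\it Key words and phrases.} $\cq_\alpha$ space, composition operator, Hausdorff content, Carleson sequence, quasiregular mapping.}
\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}

\subsection{The spaces $\cq_\alpha(\rn)$ and Hausdorff content}

The analytic $Q_p$ spaces of Aulaskari, Xiao and Zhao \cite{AXZ} have a real-variable counterpart, which is due to Ess\'en, Janson, Peng and Xiao \cite{EJPX}.

\begin{definition}
Let $0<\alpha<\min\{1,n/2\}$. A function $f\in L^2_\loc(\rn)$ belongs to $\cq_\alpha(\rn)$ if
$$
\|f\|_{\cq_\alpha(\rn)}^2:=\sup_{\text{cubes }Q\subset\rn}\ell(Q)^{2\alpha-n}\int_Q\int_Q\frac{|f(x)-f(y)|^2}{|x-y|^{n+2\alpha}}\,dx\,dy<\infty .
$$
\end{definition}

These spaces are invariant under translations and dilations, lie in $\mathrm{BMO}(\rn)$, and decrease as $\alpha$ increases. Each has a natural dimension $d=n-2\alpha$. For instance, Dafni and Xiao \cite{DX} described the predual by means of the \emph{Hausdorff content}
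$$
\ch^d(E):=\inf\Big\{\sum_i\ell(Q_i)^d:\ E\subset\bigcup_iQ_i,\ Q_i\text{ cubes}\Big\}.
$$
For sets that are defined only up to null sets we use the \emph{essential content}
$$
\ch^d_*(E):=\inf\{\ch^d(E\setminus Z):\ |Z|=0\}.
$$
The Choquet integral of $g\ge0$ is $\int g\,d\ch^d:=\int_0^\infty\ch^d(\{g>\lambda\})\,d\lambda$, and likewise for $\ch^d_*$. We also use the Morrey norm $\|h\|_{\cm^d}:=\sup_Q\ell(Q)^{-d}\int_Q|h|$.

\subsection{The composition problem for arbitrary symbols}

Write $\cc_\varphi f:=f\circ\varphi$. For $\mathrm{BMO}$, the theory of these operators has two parts. The first concerns homeomorphisms. Reimann \cite{Re} proved that quasiconformal mappings preserve $\mathrm{BMO}$, and Jones \cite{Jo} treated the line. Wen and Zhou \cite{WZ} have recently proved the converse of Reimann's theorem without regularity assumptions. The second part is Gotoh's theorem \cite{Go}, which covers all measurable maps between Euclidean spaces. It says that $\cc_\varphi$ is bounded on $\mathrm{BMO}$ exactly when
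$$
\Theta(\varphi^{-1}E,\varphi^{-1}E')\le C\,\Theta(E,E')^\delta,\qquad
\Theta(E,E'):=\sup_Q\frac{\min\{|E\cap Q|,|E'\cap Q|\}}{|Q|},
$$
for some $C,\delta>0$ and all measurable sets $E,E'$.

For $\cq_\alpha(\rn)$, earlier work belongs to the first part. The question of quasiconformal invariance is \cite[Problem 8.4]{EJPX}. Koskela, Xiao, Zhang and Zhou \cite{KXZZ} showed that invariance can fail, and gave a sufficient condition in terms of the dimension of the set where the Jacobian degenerates. Xiao and Zhou \cite{XZ} studied the converse question for homeomorphisms. Liu and Xiao then obtained the following characterization. We quote it in its dual form, with $\varphi^{-1}$ and $\varphi$ interchanged to fit our convention.

\begin{theorem}[\cite{LX}]\label{thm-LX}
Let $\varphi:\rn\to\rn$ be quasisymmetric, with $J_\varphi,J_{\varphi^{-1}}\in A_\infty(\rr)$ if $n=1$, and let $\beta=1-2\alpha/n$. Then $\cc_\varphi$ is bounded on $\cq_\alpha(\rn)$ if and only if there is a constant $C$ with the following property. For every cube $Q$, each nonnegative sequence $\{\mu_J\}$ on the dyadic subcubes of $Q$ that satisfies $\sum_{J\subset I}\mu_J|\varphi(J)|^\beta\le|\varphi(I)|^\beta$ for all dyadic subcubes $I$ also satisfies $\sum_J\mu_J|J|^\beta\le C|Q|^\beta$.
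\end{theorem}

On the unit disk, Hu and Zhou \cite{HZ} obtained a criterion of this type for all analytic self-maps, univalent or not. The real-variable problem of the same scope is the following.

\begin{problem}\label{prob}
Which measurable maps $\varphi:\rmm\to\rn$ induce a bounded operator $\cc_\varphi:\cq_\alpha(\rn)\to\cq_\gamma(\rmm)$?
\end{problem}

Such a map may be discontinuous or infinite-to-one, and its image may be a null set. Thus the problem includes trace theorems as well as changes of variables. The sets $\varphi(J)$, on which Theorem \ref{thm-LX} rests, need no longer resemble cubes.

We call $\cc_\varphi$ \emph{bounded} if $\|f\circ\varphi\|_{\cq_\gamma(\rmm)}\le C\|f\|_{\cq_\alpha(\rn)}$ for all continuous $f\in\cq_\alpha(\rn)$, and write $\|\cc_\varphi\|$ for the least $C$. By Proposition \ref{prop-ext}, the same inequality then holds for the precise representative of every $f\in\cq_\alpha(\rn)$.

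\subsection{Statement of the main theorems}

Throughout the paper,
$$
0<\alpha<\min\{1,n/2\},\qquad 0<\gamma<\min\{1,m/2\},\qquad d:=n-2\alpha,\qquad e:=m-2\gamma,
$$
and $\varphi:\rmm\to\rn$ is a measurable map that is not a.e.\ constant.

\begin{definition}
For a cube $Q\subset\rmm$ and a dyadic cube $J\subset\rn$, set
$$
W_Q(J):=\iint_{\{(x,y)\in Q\times Q:\ \varphi(x)\in J,\ \varphi(y)\notin3J\}}\frac{dx\,dy}{|x-y|^{m+2\gamma}} .
$$
The \emph{counting function} of $\varphi$ on $Q$ is $\mathcal N_Q(u):=\sup_{J\ni u}\ell(J)^{-d}W_Q(J)$, $u\in\rn$. Put
$$
[\varphi]_{\alpha,\gamma}:=\sup_{\text{cubes }Q\subset\rmm}\ell(Q)^{-e}\int_{\rn}\mathcal N_Q\,d\ch^d .
$$
\end{definition}

Our first theorem solves Problem \ref{prob}.

\begin{theorem}\label{thm-main}
The operator $\cc_\varphi:\cq_\alpha(\rn)\to\cq_\gamma(\rmm)$ is bounded if and only if $[\varphi]_{\alpha,\gamma}<\infty$. Moreover, $[\varphi]_{\alpha,\gamma}\ls\|\cc_\varphi\|^2$, and $\|\cc_\varphi\|$ is bounded in terms of $[\varphi]_{\alpha,\gamma}$, $m$, $n$, $\alpha$ and $\gamma$.
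\end{theorem}

The next two theorems identify the geometry behind this condition. Define
$$
\Theta_d(E,E'):=\sup_{\text{cubes }P}\frac{\min\{\ch^d(E\cap P),\ch^d(E'\cap P)\}}{\ell(P)^d},
$$
and define $\Theta^*_e$ on $\rmm$ in the same way, using $\ch^e_*$.

\begin{theorem}\label{thm-content}
Consider the following statements.
\begin{enumerate}
\item $\cc_\varphi:\cq_\alpha(\rn)\to\cq_\gamma(\rmm)$ is bounded.
\item There are $C,\delta>0$ such that, for all Borel sets $E,E'\subset\rn$,
$$\Theta_e^*(\varphi^{-1}E,\varphi^{-1}E')\le C\,\Theta_d(E,E')^\delta .$$
\item For each $\varepsilon>0$ there is $\eta>0$ such that
$$
\min\big\{\ch^e_*(Q\cap\varphi^{-1}(E)),\ \ch^e_*(Q\setminus\varphi^{-1}(3P))\big\}\le\varepsilon\,\ell(Q)^e
$$
for all cubes $Q\subset\rmm$, all closed cubes $P\subset\rn$, and all compact $E\subset P$ with $\ch^d(E)\le\eta\,\ell(P)^d$.
\end{enumerate}
Then \textup{(ii)}$\Rightarrow$\textup{(iii)}$\Rightarrow$\textup{(i)}. If $\alpha<1/2$, or if $\alpha=\gamma=1/2$, all three statements are equivalent.
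\end{theorem}

For $\theta\ge1$, write $\varphi\in\mathcal W^\theta$ if $f\circ\varphi\in W^{1,\theta}_\loc(\rmm)$ for every $f\in C_c^\infty(\rn)$. Such a map has a differential. On $\{|\varphi|<R\}$ we put $D\varphi:=D(\Phi\circ\varphi)$, where $\Phi\in C_c^\infty(\rn;\rn)$ is the identity on $B(0,R)$. By the locality of weak gradients, $D\varphi$ is well defined a.e., and the chain rule holds for each $f\circ\varphi$.

\begin{theorem}\label{thm-diff}
Let $\alpha=\gamma>1/2$ and $\theta:=2\alpha$. The following are equivalent.
\begin{enumerate}
\item $\cc_\varphi:\cq_\alpha(\rn)\to\cq_\alpha(\rmm)$ is bounded.
\item $\varphi\in\mathcal W^\theta$ and, for some $C$, all cubes $Q$ and all Borel functions $h\ge0$,
$$\int_Qh(\varphi(x))\,|D\varphi(x)|^\theta\,dx\le C\|h\|_{\cm^d}\,\ell(Q)^e .$$
\item $\varphi\in\mathcal W^\theta$ and, for some $C$ and all cubes $Q$, the push-forward under $\varphi$ of $\one_Q|D\varphi|^\theta dx$ has a density $\mathcal K_Q$ with $\int_{\rn}\mathcal K_Q\,d\ch^d_*\le C\ell(Q)^e$.
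\end{enumerate}
\end{theorem}

The restriction on $\alpha$ in Theorem \ref{thm-content} is not a defect of the proof.

\begin{theorem}\label{thm-example}
Let $n\ge2$ and $1/2<\alpha<1$. There is a continuous map $\varphi:\rn\to\rn\cup\{\infty\}$, finite a.e., such that $\cc_\varphi$ is bounded on $\cq_\alpha(\rn)$ while statements \textup{(ii)} and \textup{(iii)} of Theorem \ref{thm-content} fail.
\end{theorem}

\begin{remark}\label{rem-main}
\begin{enumerate}
\item For $\gamma=\alpha$, Theorems \ref{thm-content} and \ref{thm-diff} together cover every $\alpha$. For $\alpha\ge1/2$ and $\gamma\ne\alpha$, the only necessary and sufficient condition stated here is that of Theorem \ref{thm-main}.
\item If $m=n$, the area formula identifies $\mathcal K_Q$ as a weighted multiplicity:
$$\mathcal K_Q(u)=\sum_{x\in Q,\ \varphi(x)=u}\frac{|D\varphi(x)|^{2\alpha}}{|\det D\varphi(x)|},$$
where a null set of points $x$, and the points with $D\varphi(x)=0$, are omitted. For first-order Sobolev spaces, it is the \emph{boundedness} of such distortion functions that governs composition; see \cite{GU}.
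\item If $m=n$ and $\varphi$ is quasisymmetric, then
\begin{equation}\label{eq-qsW}
W_Q(J)\simeq\big(\diam\varphi^{-1}(J)\big)^e\qquad\text{whenever }\varphi^{-1}(5J)\subset Q .
\end{equation}
Indeed, with $D=\diam\varphi^{-1}(J)$, the preimages of $J$ and $5J\setminus3J$ have measure $\simeq D^n$ and lie in a ball of radius $\simeq D$, while the preimages of $J$ and $\rn\setminus3J$ are at distance $\gs D$. This is how the volumes in Theorem \ref{thm-LX} reappear. In that setting \cite{LX} also gives a two-sided estimate of the norm that is linear in the gauge. We do not claim a linear upper bound for general symbols.
\item The inclusion $\rmm\subset\rn$ satisfies Theorem \ref{thm-content}(iii) when $d=e$. In this case the theorem is a trace theorem.
\end{enumerate}
\end{remark}

Allowing two indices lets us give a sharp answer to \cite[Problem 8.4]{EJPX} in the plane, in terms of the dilatation alone and without injectivity.

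\begin{theorem}\label{thm-plane}
Let $0<\alpha<1$, $K\ge1$, and
$$\alpha_K:=\frac{\alpha}{K-(K-1)\alpha}.$$
If $\varphi$ is a nonconstant $K$-quasiregular self-map of the Riemann sphere, then $\cc_\varphi:\cq_\alpha(\rr^2)\to\cq_{\alpha_K}(\rr^2)$ is bounded, with a bound depending only on $\alpha$, $K$ and the degree of $\varphi$. For each $\gamma\in(\alpha_K,1)$ there is a $K$-quasiconformal map of $\rr^2$ for which $\cc_\varphi:\cq_\alpha(\rr^2)\to\cq_\gamma(\rr^2)$ is unbounded.
\end{theorem}

\begin{remark}
We outline the proofs and the sources of the ideas.
\begin{enumerate}
\item In Section \ref{sec3} we replace the image of a cube $I$ by a cube $\hp(I)$ that is determined by the distribution of $\varphi$ on $I$. Quantiles of a homeomorphism serve a similar purpose in \cite{WZ}. Passing between functions on $\rn$ and functions on cubes is the hyperbolic filling method of \cite{BP,BS}.
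\item Section \ref{sec4} proves Theorem \ref{thm-main}. As in \cite{HZ,LX}, we test on functions built from packing sequences. Random signs remove the need for any geometric information on $\varphi$.
\item The estimates of Section \ref{sec3} are uniform in an integrability exponent $p$. In Section \ref{sec5} we let $p\downarrow2\alpha$ and apply the theorem of Bourgain, Brezis and Mironescu \cite{BBM}. This gives the Sobolev regularity in Theorem \ref{thm-diff}.
\item In Section \ref{sec6}, the exponent $p=1$ gives a John--Nirenberg inequality for content, in the spirit of \cite{CS,PS}. This exponent is available only for $\alpha\le1/2$. The counterexample for $\alpha>1/2$ uses a variant of the unpredictable walks of \cite{BPP,HM}.
\item Section \ref{sec7} contains the applications. Theorem \ref{thm-plane} combines our criteria with the distortion theorems of \cite{As,LSU}.
\end{enumerate}
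\end{remark}

\noindent{\bf Notation.}
\begin{itemize}
\item Cubes have sides parallel to the axes. A cube $Q$ has side length $\ell(Q)$, center $c_Q$ and concentric dilates $LQ$. The family of half-open dyadic cubes of $\rn$ is $\cd(\rn)$, and $I_k(x)$ is the dyadic cube of side $2^{-k}$ that contains $x$.
\item A dyadic cube $I'$ is \emph{adjacent} to $I$ if it is the parent of $I$, or if $\ell(I')=\ell(I)$ and $I'\subset3I$. We write $J\sim_LJ'$ if $J\subset LJ'$ and $J'\subset LJ$.
\item $f_E:=\fint_Ef$ is the mean of $f$ on $E$.
\item For $J\in\cd(\rn)$, we fix $\chi_J\in C_c^\infty(\rn)$ with $\one_J\le\chi_J\le\one_{3J}$ and $|\nabla\chi_J|\le C(n)\ell(J)^{-1}\one_{3J}$.
\item For a cube $Q\subset\rmm$, $\nu_Q(E):=|Q\cap\varphi^{-1}(E)|/|Q|$.
\item Constants implicit in $\ls$ and $\simeq$ may depend on $m,n,\alpha,\gamma$ and on the constants in the hypotheses in force. In particular, all implications in the main theorems are quantitative.
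\end{itemize}

\section{Carleson sequences}\label{sec2}

The results of this section apply equally to $(n,d)$ and to $(m,e)$.

\subsection{Basic properties}

For a nonnegative sequence $c=\{c_J\}_{J\in\cd(\rn)}$, define
$$
\|c\|_d:=\sup_{R\in\cd(\rn)}\ell(R)^{-d}\sum_{J\subset R}c_J\,\ell(J)^d .
$$
Clearly $c_J\le\|c\|_d$. Any cube is covered by $3^n$ dyadic cubes of comparable size, so allowing arbitrary cubes $R$ changes the supremum by a bounded factor. It follows that
\begin{equation}\label{eq-stable}
c^{(L)}_J:=\sum_{J'\sim_LJ}c_{J'}\qquad\text{satisfies}\qquad\|c^{(L)}\|_d\le C(n,L)\|c\|_d .
\end{equation}
Next,
\begin{equation}\label{eq-hc}
h_c:=\sum_Jc_J\,\ell(J)^{d-n}\one_{3J}\qquad\text{satisfies}\qquad\|h_c\|_{\cm^d}\ls\|c\|_d .
\end{equation}
Indeed, in $\int_Rh_c$ with $R$ dyadic, the relevant cubes $J$ with $\ell(J)\le\ell(R)$ lie in $3R$. The larger ones contribute a geometric series, because $d<n$. Finally, the definition of $\ch^d_*$ and the layer-cake formula give, for measurable $h,g\ge0$,
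\begin{equation}\label{eq-morrey}
\int_Eh\le\|h\|_{\cm^d}\,\ch^d_*(E),\qquad\int hg\le\|h\|_{\cm^d}\int g\,d\ch^d_* .
\end{equation}

The following lemma is a dyadic form of the tent space duality in \cite{DX}.

\begin{lemma}\label{lem-dual}
Let $w_J\in[0,\infty]$ for $J\in\cd(\rn)$, and let $w^*(u):=\sup_{J\ni u}\ell(J)^{-d}w_J$. Then
$$
\sup_{\|c\|_d\le1}\sum_Jc_Jw_J\simeq\int_{\rn}w^*\,d\ch^d .
$$
\end{lemma}

\begin{proof}
Since $\sum c_Jw_J\le\int h_cw^*$, the bound $\ls$ follows from \eqref{eq-hc} and \eqref{eq-morrey}.

For the converse we use a theorem of Adams \cite{Ad}. If $g\ge0$ is lower semicontinuous, then $\int g\,d\ch^d\ls\sup_\mu\int g\,d\mu$, where $\mu$ runs over the Radon measures with $\mu(P)\le\ell(P)^d$ for all cubes $P$. Apply it to $g:=\sup_J\ell(J)^{-d}w_J\one_{(3J)^\circ}\ge w^*$, and fix such a $\mu$. By monotone convergence, it suffices to bound $\int g'\,d\mu$, where $g'$ is the corresponding maximum over finitely many $J$. Choose disjoint Borel sets $E_J\subset3J$ with $g'=\sum\ell(J)^{-d}w_J\one_{E_J}$, and put $c_J:=\ell(J)^{-d}\mu(E_J)$. Then $\int g'\,d\mu=\sum c_Jw_J$, and $\sum_{J\subset R}c_J\ell(J)^d\le\mu(3R)\le3^d\ell(R)^d$.
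\end{proof}

\begin{lemma}\label{lem-family}
Let $c$ be finitely supported with $\|c\|_d\le1$. There is a random finite family $S\subset\cd(\rn)$ such that $\mathbb P(J\in S)=c_J$ for every $J$, and $\|\one_S\|_d\le C_0:=1+(1-2^{-d})^{-1}$ for every outcome.
\end{lemma}

\begin{proof}
In each generation, list the cubes in the support of $c$ so that those lying in any one dyadic cube are consecutive. Assign to them, in this order, consecutive half-open intervals of lengths $c_J\le1$. Let $\tau$ be uniformly distributed in $[0,1)$, and select $J$ if its interval meets $\mathbb Z+\tau$. The number of cubes selected in a given generation inside a given $R$ exceeds the sum of the corresponding $c_J$ by at most $1$. Multiply by $\ell(J)^d$ and sum over the generations.
\end{proof}

\begin{lemma}\label{lem-cover}
Suppose that $\ch^d(E)\le2^{-N}r^d$, where $N\in\mathbb N$ and $r>0$. There are families $S_1,\dots,S_N$ of dyadic cubes of side $\ls r$, each covering $E$, with $\|\sum_j\one_{S_j}\|_d\le d+3$.
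\end{lemma}

\begin{proof}
Cover $E$ by dyadic cubes $R_i$ with $\sum\ell(R_i)^d\ls2^{-N}r^d$, and let $d\mu:=\sum_i\ell(R_i)^{d-n}\one_{R_i}\,du$. Let $S_j$ consist of the maximal dyadic cubes $J$ with $\mu(J)\ge2^{-j}\ell(J)^d$. These cubes have side $\ls r$ and cover every $R_i$.

Fix a dyadic cube $R$. If some member of $S_j$ lies strictly inside $R$, then $2^j\mu(R)<\ell(R)^d$, and the sum of $\ell(J)^d$ over all such members is at most $2^j\mu(R)$. Summing over these $j$ gives at most $2\ell(R)^d$. If $R\in S_j$, then maximality gives $2^{-j}\le\mu(R)\ell(R)^{-d}<2^{d-j}$. This holds for at most $d+1$ values of $j$.
\end{proof}

\subsection{Discrete estimates for the seminorms}

For $1\le p\le3$, define
$$
[f]_{p,d;Q}^p:=\int_Q\int_Q\frac{|f(x)-f(y)|^p}{|x-y|^{2n-d}}\,dx\,dy,\qquad
\|f\|_{p,d}^p:=\sup_Q\ell(Q)^{-d}[f]^p_{p,d;Q}.
$$
Thus $\|f\|_{2,d}=\|f\|_{\cq_\alpha(\rn)}$. The constants in the next two lemmas do not depend on $p\in[1,3]$.

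\begin{lemma}\label{lem-osc}
Let $L\ge1$ and $o_J:=\fint_{LJ}|f-f_{LJ}|$. Then $\|o^p\|_d\le C(n,d,L)\|f\|^p_{p,d}$.
\end{lemma}

\begin{proof}
By Jensen's inequality, $o_J^p\le\fint_{LJ}\fint_{LJ}|f(x)-f(y)|^p$. Multiply by $\ell(J)^d$, sum over $J\subset R$, and use $LJ\subset LR$ together with
\begin{equation}\label{eq-kernel}
\sum_J\ell(J)^{d-2n}\one_{LJ}(x)\one_{LJ}(y)\le C(n,d,L)\,|x-y|^{d-2n}.\qedhere
\end{equation}
\end{proof}

\begin{lemma}\label{lem-trace}
Let $G:\cd(\rn)\to\rr$, and suppose that $|G(I)-G(I')|\le a_I$ whenever $I'$ is adjacent to $I$. If $G(I_k(x))\to g(x)$ for a.e.\ $x$ as $k\to\infty$, then
$$
\|g\|_{p,d}+\sup_{I\in\cd(\rn)}\fint_I|g-G(I)|\ls\|a^p\|_d^{1/p}.
$$
\end{lemma}

\begin{proof}
Put $\sigma:=n-d>0$ and $A_j(x):=a_{I_j(x)}$. If $2^{-k-1}<|x-y|\le2^{-k}$, then $I_k(y)$ is adjacent to $I_k(x)$. Telescoping and H\"older's inequality give, for a.e.\ such pair,
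$$
|g(x)-g(y)|^p\le\Big(\sum_{j\ge k}\big(A_j(x)+A_j(y)\big)\Big)^p\ls\sum_{j\ge k}2^{\sigma(j-k)/2}\big(A_j(x)^p+A_j(y)^p\big).
$$
Let $Q$ be a cube, and choose $k_0$ with $2^{-k_0-1}<\diam Q\le2^{-k_0}$. Then
$$
[g]^p_{p,d;Q}\ls\sum_{k\ge k_0}2^{k\sigma}\sum_{j\ge k}2^{\sigma(j-k)/2}\int_QA_j^p\ls\sum_{j\ge k_0}2^{j\sigma}\int_QA_j^p
\le\sum_{\substack{I\cap Q\ne\emptyset\\ \ell(I)\le2^{-k_0}}}a_I^p\,\ell(I)^d\ls\|a^p\|_d\,\ell(Q)^d .
$$
If $I$ is dyadic with $\ell(I)=2^{-k}$, then $|g-G(I)|\le\sum_{j>k}A_j$ a.e.\ on $I$, and $\fint_IA_j^p\le2^{-\sigma(j-k)}\|a^p\|_d$. This gives the second estimate.
\end{proof}

\begin{lemma}\label{lem-bump}
Let $p\in\{1,2\}$ with $p>n-d$, and let $b$ be a finitely supported real sequence. Then $\|\sum_Jb_J\chi_J\|^p_{p,d}\ls\||b|^p\|_d$.
\end{lemma}

\begin{proof}
We apply Lemma \ref{lem-trace} to $G(I):=\sum_{\ell(J)\ge\ell(I)}b_J\chi_J(c_I)$. We may take
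$$
a_I:=C\sum_{\ell(J)\ge\ell(I),\ 7J\supset I}|b_J|\,\frac{\ell(I)}{\ell(J)} .
$$
Fix $q\in(n-d,p)$. The sum has at most $7^n$ terms in each generation, so H\"older's inequality gives $a_I^p\ls\sum|b_J|^p(\ell(I)/\ell(J))^q$, summed over the same $J$. Since $d+q>n$, for dyadic $R$ we get
$$
\sum_{I\subset R}a_I^p\,\ell(I)^d\ls\sum_{7J\cap R\ne\emptyset}|b_J|^p\,\frac{\min\{\ell(J),\ell(R)\}^{d+q}}{\ell(J)^q}\ls\||b|^p\|_d\,\ell(R)^d .
$$
In the last step, the cubes with $\ell(J)\le\ell(R)$ lie in $7R$, and the larger ones contribute a geometric series.
\end{proof}

\section{The action of a measurable map on cubes}\label{sec3}

\subsection{Tight maps}

\begin{definition}
The map $\varphi$ is \emph{tight} if there is a function $\omega$, with $\omega(L)\to0$ as $L\to\infty$, such that
$$
\nu_Q(P)\,\nu_Q(\rn\setminus LP)\le\omega(L)\qquad\text{for all cubes }Q\subset\rmm,\ P\subset\rn\text{ and all }L\ge1 .
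$$
\end{definition}

Suppose that $\varphi$ is tight. Take $P$ centered at $z$ with side $L^{-2}$, and let $L\to\infty$. This gives $\nu_Q(\{z\})\,\nu_Q(\rn\setminus\{z\})=0$ for every $Q$. If some $\nu_Q$ had an atom $z$, then this identity, applied to larger cubes, would force $\varphi=z$ a.e. So no $\nu_Q$ has atoms, and all sufficiently small cubes have $\nu_Q$-measure less than $3/4$. We may therefore choose a dyadic cube $\hp(Q)\subset\rn$ of least side length such that
$$
\nu_Q\big(3\hp(Q)\big)\ge\tfrac34 .
$$
Write $r_Q:=\ell(\hp(Q))$. A cube of side at most $r_Q/2$ lies in $3J$ for some dyadic $J$ of side $r_Q/2$. Hence, by minimality,
\begin{equation}\label{eq-spread}
\nu_Q(P)<\tfrac34\qquad\text{for every cube $P$ with }\ell(P)\le r_Q/2 .
\end{equation}

\begin{lemma}\label{lem-hat}
Let $\varphi$ be tight.
\begin{enumerate}
\item There is $L_0=L_0(m,n,\omega)$ such that $\hp(I)\sim_{L_0}\hp(I')$ whenever $I'$ is adjacent to $I$.
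\item For a.e.\ $x$, the cubes $\hp(I_k(x))$ converge to the point $\varphi(x)$ as $k\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Tightness gives $\nu_Q(\rn\setminus3L\hp(Q))\le\frac43\omega(L)$. Together with \eqref{eq-spread}, it also gives $\nu_Q(P)\le4\omega(L)$ if $\ell(P)\le r_Q/(2L)$. Fix $L$ with $4\omega(L)\le3^{-m}/4$, and take $Q=3I$. For $I''\in\{I,I'\}$ we have $\nu_{I''}\le3^m\nu_Q$. Therefore
$$
\nu_{I''}\big(3L\hp(Q)\big)\ge\tfrac34,\qquad\text{and}\qquad\nu_{I''}(P)\le\tfrac14\ \text{ if }\ell(P)\le r_Q/(2L).
$$
The first inequality shows that $3\hp(I'')$ meets $3L\hp(Q)$ and, by \eqref{eq-spread}, that $r_{I''}\le6Lr_Q$. The second shows that $3r_{I''}>r_Q/(2L)$. This proves (i).

Let $x$ be a point of approximate continuity of $\varphi$, and let $P$ be any cube centered at $\varphi(x)$. For large $k$ we have $\nu_{I_k(x)}(P)\ge3/4$. Then $3\hp(I_k(x))$ meets $P$, and $r_{I_k(x)}\le2\ell(P)$ by \eqref{eq-spread}. This proves (ii).
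\end{proof}

\subsection{From admissibility to boundedness}

\begin{definition}
The map $\varphi$ is \emph{$(d,e)$-admissible} if it is tight and there is a constant $A$ such that
\begin{equation}\label{eq-adm}
\|c\circ\hp\|_e\le A\|c\|_d
\end{equation}
for all nonnegative sequences $c$ on $\cd(\rn)$. Here $(c\circ\hp)_I:=c_{\hp(I)}$ for $I\in\cd(\rmm)$.
\end{definition}

\begin{proposition}\label{prop-suff}
Let $\varphi$ be $(d,e)$-admissible, let $1\le p\le3$, and let $f$ be continuous. Then
$$
\|f\circ\varphi\|_{p,e}+\sup_{I\in\cd(\rmm)}\fint_I|f\circ\varphi-f_{\hp(I)}|\ls\|f\|_{p,d},
$$
with a constant independent of $p$. In particular, $\cc_\varphi:\cq_\alpha(\rn)\to\cq_\gamma(\rmm)$ is bounded.
\end{proposition}

\begin{proof}
Put $G(I):=f_{\hp(I)}$, and define $o_J$ as in Lemma \ref{lem-osc} with $L=L_0$. By Lemma \ref{lem-hat}, $|G(I)-G(I')|\ls o_{\hp(I)}$ when $I'$ is adjacent to $I$, and $G(I_k(x))\to f(\varphi(x))$ a.e. By \eqref{eq-adm} and Lemma \ref{lem-osc}, $\|o^p\circ\hp\|_e\ls\|f\|^p_{p,d}$. Now apply Lemma \ref{lem-trace}.
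\end{proof}

\section{The counting function criterion}\label{sec4}

\subsection{Proof of Theorem \ref{thm-main}}

By Lemma \ref{lem-dual}, $[\varphi]_{\alpha,\gamma}$ is comparable to the least $G\in[0,\infty]$ such that
\begin{equation}\label{eq-G}
\sum_Jc_JW_Q(J)\le G\,\|c\|_d\,\ell(Q)^e\qquad\text{for all cubes $Q$ and all }c\ge0 .
\end{equation}
We show that $G\ls\|\cc_\varphi\|^2$, and that $G<\infty$ implies admissibility with constants controlled by $G$. Proposition \ref{prop-suff} then completes the proof.

\medskip
{\bf Step 1: Boundedness implies \eqref{eq-G}.}
We may assume that $c$ is finitely supported. Let $f:=\sum_J\epsilon_J\sqrt{c_J}\,\chi_J$ with independent random signs $\epsilon_J$. Since $2>n-d$, Lemma \ref{lem-bump} gives $\|f\|^2_{\cq_\alpha(\rn)}\ls\|c\|_d$ for every choice of signs. On the other hand,
$$
\mathbb E|f(u)-f(v)|^2=\sum_Jc_J|\chi_J(u)-\chi_J(v)|^2\ge\sum_Jc_J\one_J(u)\one_{\rn\setminus3J}(v).
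$$
Substituting $u=\varphi(x)$ and $v=\varphi(y)$ and integrating, we obtain
$$
\sum_Jc_JW_Q(J)\le\mathbb E\,[f\circ\varphi]^2_{2,e;Q}\ls\|\cc_\varphi\|^2\|c\|_d\,\ell(Q)^e .
$$

{\bf Step 2: \eqref{eq-G} implies tightness.}
Let $P\subset\rn$ be a cube and $L>16$. Let $S$ be the family of dyadic cubes $J$ that meet $P$ and satisfy $\ell(P)\le\ell(J)\le L\ell(P)/8$. It has at most $2^n$ members in each generation, so $\|\one_S\|_d\ls1$. If $u\in P$ and $v\notin LP$, then at least $\log_2L-4$ cubes $J\in S$ satisfy $u\in J$ and $v\notin3J$. Since $|x-y|\ls\ell(Q)$ for $x,y\in Q$, it follows that
$$
(\log_2L-4)\,\nu_Q(P)\,\nu_Q(\rn\setminus LP)\ls\ell(Q)^{-e}\sum_{J\in S}W_Q(J)\ls G .
$$

{\bf Step 3: \eqref{eq-G} implies \eqref{eq-adm}.}
Let $I\in\cd(\rmm)$. Among the $6^n$ dyadic cubes of side $r_I/2$ in $3\hp(I)$, choose one, $J(I)$, with $\nu_I(J(I))\ge\frac346^{-n}$. The minimality of $\hp(I)$ gives $\nu_I(\rn\setminus3J(I))>1/4$. Hence, if $J(I)=J$,
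$$
\ell(I)^e\ls\ell(I)^{e-2m}\int_I\int_I\one_J(\varphi(x))\one_{\rn\setminus3J}(\varphi(y))\,dx\,dy .
$$
Fix a dyadic cube $Q$. By \eqref{eq-kernel}, the sum of $\ell(I)^e$ over all $I\subset Q$ with $J(I)=J$ is $\ls W_Q(J)$. Since $J(I)\sim_{10}\hp(I)$, we conclude from \eqref{eq-G} and \eqref{eq-stable} that
$$
\sum_{I\subset Q}c_{\hp(I)}\ell(I)^e\ls\sum_Jc^{(10)}_JW_Q(J)\ls G\|c\|_d\,\ell(Q)^e .
$$
This proves Theorem \ref{thm-main}.\qed

\medskip
The proof also gives the following statement.

\begin{corollary}\label{cor-adm}
The operator $\cc_\varphi:\cq_\alpha(\rn)\to\cq_\gamma(\rmm)$ is bounded if and only if $\varphi$ is $(d,e)$-admissible.
\end{corollary}

\subsection{Extension to discontinuous functions}

\begin{proposition}\label{prop-ext}
Suppose that $\cc_\varphi$ is bounded, and let $f\in\cq_\alpha(\rn)$. For a.e.\ $x$, the limit $f^*(u):=\lim_{r\to0}f_{B(u,r)}$ exists at $u=\varphi(x)$. Moreover, $\|f^*\circ\varphi\|_{\cq_\gamma(\rmm)}\le\|\cc_\varphi\|\,\|f\|_{\cq_\alpha(\rn)}$.
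\end{proposition}

\begin{proof}
Let $o_J:=\fint_{3J}|f-f_{3J}|$ and $h:=\sum_{\ell(J)\le1}o_J\chi_J$. By telescoping, $f^*(u)$ exists whenever $h(u)<\infty$. By Lemmas \ref{lem-osc} and \ref{lem-bump}, the finite partial sums of $h$ are bounded in $\cq_\alpha(\rn)$. Also $h\in L^1_\loc(\rn)$. Indeed, summing over the cubes of side at most $1$ in a bounded set,
$$
\sum o_J|J|\le\Big(\sum o_J^2\ell(J)^d\Big)^{1/2}\Big(\sum\ell(J)^{2n-d}\Big)^{1/2}<\infty .
$$
Proposition \ref{prop-suff} and monotone convergence now give $\fint_Ih\circ\varphi\le h_{\hp(I)}+C\|f\|_{\cq_\alpha(\rn)}<\infty$ for every dyadic $I$. So $h\circ\varphi<\infty$ a.e.

The functions $u\mapsto f_{B(u,r)}$ are continuous. By Minkowski's inequality, their seminorms are at most $\|f\|_{\cq_\alpha(\rn)}$. Fatou's lemma finishes the proof.
\end{proof}

\section{The differential criterion}\label{sec5}

\subsection{A first-order estimate}

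\begin{proposition}\label{prop-first}
Let $\alpha=\gamma\ge1/2$ and $\theta:=2\alpha$, and let $\varphi$ be $(d,e)$-admissible. If $f\in C_c^\infty(\rn)$, then $g:=f\circ\varphi$ belongs to $W^{1,\theta}_\loc(\rmm)$ when $\theta>1$, and to $BV_\loc(\rmm)$ when $\theta=1$. For every cube $Q$,
$$
\int_Q|\nabla g|^\theta\ls\big\||\nabla f|^\theta\big\|_{\cm^d}\,\ell(Q)^e .
$$
When $\theta=1$, the left-hand side denotes the total variation of $g$ on $Q$.
\end{proposition}

\begin{proof}
We may assume that $f\ne0$. Put $H:=\||\nabla f|^\theta\|_{\cm^d}$ and $\Lambda:=\|\nabla f\|_\infty$. Let $p:=\theta+\varepsilon$ with $0<\varepsilon<\min\{1,d\}$. For a cube $P\subset\rn$, we use $|f(u)-f(v)|^\varepsilon\le\Lambda^\varepsilon|u-v|^\varepsilon$ and the convexity of $P$ to get
$$
[f]^p_{p,d;P}\le\Lambda^\varepsilon\int_{|z|\le\diam P}|z|^{\varepsilon-n}\,dz\int_P|\nabla f|^\theta
\ls\frac{(\Lambda\diam P)^\varepsilon}{\varepsilon}\int_P|\nabla f|^\theta .
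$$
Define $R$ by $HR^d=\int_{\rn}|\nabla f|^\theta$. Then $\ell(P)^{-d}\int_P|\nabla f|^\theta\le H\min\{1,(R/\ell(P))^d\}$. Since $\varepsilon<d$, it follows that $\varepsilon\|f\|^p_{p,d}\ls(\sqrt n\Lambda R)^\varepsilon H$. The constant in Proposition \ref{prop-suff} does not depend on $p$, so
\begin{equation}\label{eq-limsup}
\limsup_{\varepsilon\to0}\ \varepsilon\,[g]^p_{p,e;Q'}\ls H\ell(Q')^e\qquad\text{for every cube }Q'\subset\rmm .
\end{equation}

We now use the following result of \cite{BBM}. Let $B$ be a ball, and let $\rho_\varepsilon\ge0$ be radial functions whose integrals tend to a constant $c>0$ and whose mass concentrates at the origin. If $g\in L^\theta(B)$ and
$$
\mathcal I:=\liminf_{\varepsilon\to0}\int_B\int_B\frac{|g(x)-g(y)|^\theta}{|x-y|^\theta}\rho_\varepsilon(x-y)\,dx\,dy<\infty,
$$
then $g\in W^{1,\theta}(B)$, or $g\in BV(B)$ if $\theta=1$, and $\int_B|\nabla g|^\theta\ls\mathcal I/c$.

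Choose an open ball $B$ and a cube $Q'$ with $\overline Q\subset B\subset Q'$ and $\ell(Q')\ls\ell(Q)$. Take $\rho_\varepsilon(z):=\varepsilon|z|^{\varepsilon-m}\one_{\{|z|\le\diam Q'\}}$. By H\"older's inequality, the double integral is at most
$$
\big(\varepsilon[g]^p_{p,e;Q'}\big)^{\theta/p}\Big(|Q'|\int\rho_\varepsilon\Big)^{\varepsilon/p}.
$$
The last factor tends to $1$, so $\mathcal I\ls H\ell(Q)^e$ by \eqref{eq-limsup}.
\end{proof}

\subsection{Proof of Theorem \ref{thm-diff}}

{\bf Step 1: (i)$\Rightarrow$(iii).}
Corollary \ref{cor-adm} and Proposition \ref{prop-first} show that $\varphi\in\mathcal W^\theta$. Let $\sigma_Q$ be the push-forward of $\one_Q|D\varphi|^\theta dx$. It is finite on bounded sets. Given $\zeta\in C_c^\infty(\rn)$, apply Proposition \ref{prop-first} to the functions $k^{-1}\zeta(u)\sin(ku_i)$ and $k^{-1}\zeta(u)\cos(ku_i)$, $1\le i\le n$. Add the resulting inequalities and let $k\to\infty$. The terms containing $\nabla\zeta$ tend to zero, and we obtain
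$$
\int|\zeta|^\theta\,d\sigma_Q\ls\big\||\zeta|^\theta\big\|_{\cm^d}\,\ell(Q)^e .
$$
By uniform approximation, $\int h\,d\sigma_Q\ls\|h\|_{\cm^d}\ell(Q)^e$ for every continuous $h\ge0$ with compact support. Take $h=\sum c_J\ell(J)^{-\theta}\chi_J\le h_c$, with $c$ finitely supported. By \eqref{eq-hc},
$$
\sum_Jc_J\,\ell(J)^{-\theta}\sigma_Q(J)\ls\|c\|_d\,\ell(Q)^e .
$$
Lemma \ref{lem-dual} now shows that the maximal function $M(u):=\sup_{J\ni u}\sigma_Q(J)/|J|$ satisfies $\int M\,d\ch^d\ls\ell(Q)^e$. By \eqref{eq-morrey}, with $h$ the indicator of a cube, $M$ is locally integrable. The dyadic averages of $\sigma_Q$ are dominated by $M$ and converge vaguely to $\sigma_Q$. Hence $\sigma_Q$ has a density $\mathcal K_Q\le M$, which proves (iii).

\medskip
{\bf Step 2: (iii)$\Rightarrow$(ii).} This is \eqref{eq-morrey}.

\medskip
{\bf Step 3: (ii)$\Rightarrow$(i).}
We use an inequality of Nguyen \cite{Ng}: for $\theta>1$ and $g\in W^{1,\theta}(Q)$,
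$$
\iint_{\{(x,y)\in Q\times Q:\ |g(x)-g(y)|\ge1\}}\frac{dx\,dy}{|x-y|^{m+\theta}}\ls\int_Q|\nabla g|^\theta .
$$
To recall the proof, let $F$ be the Hardy--Littlewood maximal function of $\one_Q|\nabla g|$. Then $|g(x)-g(y)|\ls|x-y|(F(x)+F(y))$ for a.e.\ $x,y\in Q$. So $|x-y|\gs1/\max\{F(x),F(y)\}$ on the domain of integration, and the integral is $\ls\int F^\theta$.

Taking $g=\chi_J\circ\varphi$ gives $W_Q(J)\ls\ell(J)^{-\theta}\int_Q\one_{3J}(\varphi)|D\varphi|^\theta$. Therefore
$$
\sum_Jc_JW_Q(J)\ls\int_Qh_c(\varphi)|D\varphi|^\theta\ls\|c\|_d\,\ell(Q)^e .
$$
This is \eqref{eq-G}, so $\cc_\varphi$ is bounded.\qed

\section{The content criterion}\label{sec6}

\subsection{From the content inequality to boundedness}

In Theorem \ref{thm-content}, the implication (ii)$\Rightarrow$(iii) is immediate. Indeed, if $E\subset P$, then a cube that meets both $E$ and $\rn\setminus3P$ has side at least $\ell(P)$. So $\Theta_d(E,\rn\setminus3P)\le\ch^d(E)/\ell(P)^d$.

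\begin{proof}[Proof of Theorem \ref{thm-content}: \textup{(iii)}$\Rightarrow$\textup{(i)}]
We show that $\varphi$ is admissible. By \eqref{eq-morrey} with $h=\one_Q$,
\begin{equation}\label{eq-nuH}
\nu_Q(E)\,\ell(Q)^e\le\ch^e_*(Q\cap\varphi^{-1}E).
\end{equation}

{\bf Step 1: Tightness.}
Let $P$ be a cube and $L\ge4$. Apply (iii) to the compact set $\overline P$ inside the closed cube $\frac L4\overline P$. By \eqref{eq-nuH}, $\min\{\nu_Q(P),\nu_Q(\rn\setminus LP)\}\le\varepsilon$ as soon as $(4/L)^d\le\eta$.

\medskip
{\bf Step 2: A one-set estimate.}
Let $0<\varepsilon_0<1/4$. We claim that there are $T\ge12$ and $\eta_0>0$ such that, for every cube $Q$,
\begin{equation}\label{eq-oneset}
\ch^e_*\Big(Q\cap\varphi^{-1}\big(E\cup(\rn\setminus T\hp(Q))\big)\Big)\le\varepsilon_0\,\ell(Q)^e
\end{equation}
whenever $E$ is compact and $\ch^d(E)\le\eta_0r_Q^d$.

Write $J_0:=\hp(Q)$. First apply (iii), with $\varepsilon=\varepsilon_0/2$, to the closure of $3J_0$ inside the closure of $\frac T4J_0$. This is allowed when $T$ is large. By \eqref{eq-nuH}, the first entry of the minimum is at least $\frac34\ell(Q)^e$. Hence $\ch^e_*(Q\setminus\varphi^{-1}(TJ_0))\le\frac12\varepsilon_0\ell(Q)^e$.

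Next, cover $TJ_0$ by $N=N(n,T)$ closed cubes $P$ of side $r_Q/6$. If $\eta_0$ is small, (iii) applies to each $E\cap P\subset P$ with $\varepsilon=\varepsilon_0/(2N)$. By \eqref{eq-spread} and \eqref{eq-nuH}, the second entry of the minimum now exceeds $\frac14\ell(Q)^e$. Hence $\ch_*^e(Q\cap\varphi^{-1}(E\cap P))\le\varepsilon\ell(Q)^e$. Adding these estimates proves \eqref{eq-oneset}.

\medskip
{\bf Step 3: Reduction to a family of cubes.}
By monotone convergence, Lemma \ref{lem-family} and the convexity of $\|\cdot\|_e$, it suffices to bound $\|\one_S\circ\hp\|_e$ uniformly over finite families $S$ with $\|\one_S\|_d\le C_0$.

Put $C_1:=1+(2^{m-e}-1)^{-1}$, fix $\varepsilon_0<(4\cdot3^mC_1)^{-1}$, and take $T$ and $\eta_0$ from Step 2. Let $k$ be a large integer, to be chosen in Step 4 in terms of $T$ and $\eta_0$. For each dyadic $J$, divide $3J$ into $N_k:=(3\cdot2^k)^n$ dyadic cubes $J^{(1)},\dots,J^{(N_k)}$ of side $2^{-k}\ell(J)$. Put $\kappa:=1/(4N_k)$. Every $I\in\cd(\rmm)$ satisfies
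\begin{equation}\label{eq-heavy}
\nu_I\big(\hp(I)^{(i)}\big)\ge\kappa
\end{equation}
for some $i$. Fix $i$, and let $\mathcal A$ be any finite family of dyadic cubes $I$ that satisfy $\hp(I)\in S$ and \eqref{eq-heavy}. We shall show that $M:=\|\one_{\mathcal A}\|_e\le1/\kappa$. This implies $\|\one_S\circ\hp\|_e\le N_k/\kappa$.

\medskip
{\bf Step 4: Construction of a Morrey function.}
Suppose that $M>1/\kappa$. Since $\mathcal A$ is finite, the supremum defining $M$ is attained at a dyadic cube $Q$. Write $J_0:=\hp(Q)$. For $I\in\mathcal A$ with $I\subset Q$, set
$$
A_I:=\begin{cases}I\cap\varphi^{-1}\big(\hp(I)^{(i)}\big)&\text{if }r_I<2Tr_Q,\\ I\setminus\varphi^{-1}(TJ_0)&\text{if }r_I\ge2Tr_Q.\end{cases}
$$
By \eqref{eq-heavy} in the first case and \eqref{eq-spread} in the second, $|A_I|\ge\kappa|I|$.

Let $E$ be the union of the closures of the cubes $J^{(i)}$, taken over those $J\in S$ with $\ell(J)<2Tr_Q$ and $3J\cap TJ_0\ne\emptyset$. These cubes $J$ lie in $9TJ_0$, so $\ch^d(E)\ls2^{-kd}(Tr_Q)^d$. We choose $k$ so large that $\ch^d(E)\le\eta_0r_Q^d$. Every $A_I$ is then contained in the set on the left of \eqref{eq-oneset}.

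Now define
$$
h:=\frac1M\sum_{I\in\mathcal A,\ I\subset Q}\frac{\ell(I)^e}{|A_I|}\one_{A_I}.
$$
By the choice of $Q$, $\int h=\ell(Q)^e$. For every dyadic cube $R$,
$$
\int_Rh\le\frac1M\sum_{I\in\mathcal A,\ I\subset R}\ell(I)^e+\frac1{M\kappa}\sum_{I\supsetneq R}\ell(I)^e\frac{|R|}{|I|}\le C_1\ell(R)^e .
$$
Hence $\|h\|_{\cm^e}\le3^mC_1$. By \eqref{eq-morrey} and \eqref{eq-oneset}, $\ell(Q)^e=\int h\le3^mC_1\varepsilon_0\ell(Q)^e$. This contradicts the choice of $\varepsilon_0$.
\end{proof}

\subsection{From boundedness to the content inequality}

In this subsection $\cc_\varphi$ is bounded, and either $\alpha<1/2$ or $\alpha=\gamma=1/2$. In the first case put $V(g;Q):=[g]_{1,e;Q}$. In the second, let $V(g;Q)$ be the total variation of $g$ in the interior of $Q$. In both cases $V$ is lower semicontinuous under $L^1_\loc$ convergence and superadditive over disjoint subcubes. It also satisfies the Poincar\'e inequality and the coarea formula:
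\begin{equation}\label{eq-V}
\fint_Q|g-g_Q|\ls\frac{V(g;Q)}{\ell(Q)^e},\qquad V(g;Q)=\int_\rr V(\one_{\{g>\tau\}};Q)\,d\tau .
\end{equation}

The next lemma combines the ideas behind the boxing inequality of \cite{PS} and the John--Nirenberg inequality of \cite{CS}.

\begin{lemma}\label{lem-JN}
Suppose that $g\in L^1_\loc(\rmm)$ and $V(g;Q)\le\ell(Q)^e$ for all cubes $Q$. Then, for some $c=c(m,e)>0$ and all $Q$ and $\lambda>0$,
$$\ch^e_*(\{x\in Q:\ |g(x)-g_Q|>\lambda\})\ls2^{-c\lambda}\ell(Q)^e .$$
\end{lemma}

\begin{proof}
Let $\Lambda=\Lambda(m,e)$ be large. By the coarea formula, there is $\tau\in(g_Q+\Lambda,g_Q+2\Lambda)$ such that $U:=\{g>\tau\}$ satisfies $V(\one_U;Q)\le\ell(Q)^e/\Lambda$. By the Poincar\'e and Chebyshev inequalities, $|U\cap Q|\le2^{-m-1}|Q|$.

Among the cubes obtained from $Q$ by repeated bisection, take the maximal cubes $I$ with $|U\cap I|>2^{-m-1}|I|$. They cover almost all of $U\cap Q$, and $|U\cap I|\le|I|/2$. The Poincar\'e inequality for $\one_U$ gives $\ell(I)^e\ls V(\one_U;I)$. By superadditivity, $\sum\ell(I)^e\le\frac12\ell(Q)^e$ if $\Lambda$ is large. Since $g\le\tau$ on half of $I$, the Poincar\'e inequality for $g$ gives $g_I\le\tau+C\le g_Q+3\Lambda$.

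Repeat the construction in each $I$. After $k$ steps we have cubes with $\sum\ell(I)^e\le2^{-k}\ell(Q)^e$, outside which $g\le g_Q+3k\Lambda$ a.e.\ in $Q$. The same argument applies to $-g$.
\end{proof}

\begin{lemma}\label{lem-level}
Let $Q\subset\rmm$ be a cube, let $I\subset Q$ be dyadic with $\ell(I)\ge\ell(Q)/4$, and let $J_0:=\hp(I)$. Suppose that $b\ge0$, $\|b\|_d\ls1$, and that $f:=\sum b_J\chi_J$ satisfies $f_{J_0}<\infty$. Then, for some $c\gs1$ and all $\lambda>0$,
$$\ch^e_*(\{x\in Q:\ |f(\varphi(x))-f_{J_0}|>\lambda\})\ls2^{-c\lambda}\ell(Q)^e .$$
\end{lemma}

\begin{proof}
Put $g:=f\circ\varphi$. By Lemma \ref{lem-JN}, it suffices to prove that
\begin{equation}\label{eq-Vg}
V(g;Q')\ls\ell(Q')^e\ \text{ for all cubes }Q',\qquad|g_Q-f_{J_0}|\ls1 .
\end{equation}
First let $b$ be finitely supported. If $\alpha<1/2$, then $1>n-d$, and the first bound follows from Lemma \ref{lem-bump} and Proposition \ref{prop-suff} with $p=1$. If $\alpha=\gamma=1/2$, then $|\nabla f|\ls h_b$, and it follows from \eqref{eq-hc} and Proposition \ref{prop-first}. In both cases $\|b^2\|_d\le\|b\|_d^2$, so Lemma \ref{lem-bump} and Proposition \ref{prop-suff} with $p=2$ give $|g_I-f_{J_0}|\ls1$. Also $|g_Q-g_I|\ls1$ by \eqref{eq-V}.

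For general $b$, apply this to an increasing sequence of partial sums. The corresponding functions $g$ have bounded means on $Q$, and hence on each cube by \eqref{eq-V}. So they converge in $L^1_\loc$, and \eqref{eq-Vg} passes to the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-content}: \textup{(i)}$\Rightarrow$\textup{(ii)}]
Suppose that $\Theta_d(E,E')\le2^{-N-d(N+3)}$ for some $N\in\mathbb N$. Fix a cube $Q$, and choose $I$ and $J_0$ as in Lemma \ref{lem-level}. Put $r:=\ell(J_0)$ and $P:=2^{N+3}J_0$. After interchanging $E$ and $E'$ if necessary, we have $\ch^d(E\cap P)\le2^{-N}r^d$.

Apply Lemma \ref{lem-cover} to $E\cap P$, and let $b:=\sum_j\one_{S_j}$ and $f:=\sum b_J\chi_J$. Then $f\ge N$ on $E\cap P$. All the cubes involved have side $\ls r$, so
$$
\int_{J_0}f\ls r^{n-d}\sum_{3J\cap J_0\ne\emptyset}b_J\,\ell(J)^d\ls r^n .
$$
Thus $f_{J_0}\ls1$, and Lemma \ref{lem-level} gives $\ch^e_*(Q\cap\varphi^{-1}(E\cap P))\ls2^{-cN}\ell(Q)^e$.

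Next let $J_0\subset J_1\subset\dots\subset J_N$ be successive dyadic parents, and let $f:=\sum_{k=0}^N\chi_{J_k}$. Its coefficient sequence has Carleson norm $\ls1$. Since $f=N+1$ on $J_0$ and $f=0$ outside $P$, Lemma \ref{lem-level} gives $\ch^e_*(Q\setminus\varphi^{-1}(P))\ls2^{-cN}\ell(Q)^e$.

Adding the two estimates and taking the supremum over $Q$, we get $\Theta_e^*(\varphi^{-1}E,\varphi^{-1}E')\ls2^{-cN}$. Since $\Theta^*_e\le1$ always, (ii) follows by taking $N$ as large as possible.
\end{proof}

\subsection{A counterexample for $\alpha>1/2$}

\begin{proof}[Proof of Theorem \ref{thm-example}]
Let $\theta:=2\alpha\in(1,2)$, so that $d=e=n-\theta$. Fix $\kappa\in(1/\theta,1)$. The map will follow a random walk to infinity along a Cantor set of dimension $d$.

\medskip
{\bf Step 1: The walk.}
Let $\Sigma:=\{1,2\}^n\subset\rn$, and let $v(s)$ be the exponent of $2$ in the integer $s\ge1$. For a word $w=\xi_1\cdots\xi_t\in\Sigma^t$, put
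$$
X_w:=\sum_{s=1}^t2^{\lfloor\kappa v(s)\rfloor}\min\big\{1,\,2^{-v(s)}(t-s+1)\big\}\,\xi_s,\qquad X_\emptyset:=0 .
$$
Thus the letter $\xi_s$ is added gradually, during $2^{v(s)}$ steps. At any time, at most one $s$ with a given value of $v(s)$ is being added. Hence $|X_{w\xi}-X_w|\ls\sum_i2^{(\kappa-1)i}\ls1$. The odd indices $s$ show that $|X_w|\ge t/2$.

We claim that, for any fixed $C_2$, every word $w$, every $j\ge0$ and every $h\ge0$,
\begin{equation}\label{eq-walk}
2^{-nj}\sum_{w'\in\Sigma^j}\int_{B(X_{ww'},C_2)}h\ls(1+j)^{-\kappa\theta}\|h\|_{\cm^d}.
\end{equation}
We may assume that $j\ge4$. Let $w\in\Sigma^t$. For each $i\ge0$ with $2^{i+2}\le j$, choose $s_i\in(t,t+2^{i+1}]$ with $v(s_i)=i$. The coefficient of $\xi_{s_i}$ in $X_{ww'}$ is exactly $2^{\lfloor\kappa i\rfloor}$. Since $\kappa<1$, these coefficients take all the values $1,2,\dots,2^l$, where $2^l\simeq j^\kappa$. Select one letter for each value, and freeze the other letters. As the selected letters vary, $X_{ww'}$ runs exactly once through a translate of $\{0,\dots,2^{l+1}-1\}^n$. The corresponding balls have bounded overlap and lie in a cube of side $\ls2^l$. So the average of the integrals is $\ls2^{-ln}2^{ld}\|h\|_{\cm^d}$. This proves \eqref{eq-walk}.

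\medskip
{\bf Step 2: The map.}
Define $\rho\in(0,1/2)$ by $2^n\rho^d=1$. Let $I_\emptyset:=[0,1]^n$. Let $I_\xi$, $\xi\in\Sigma$, be the closed cubes of side $\rho$ that are concentric with the dyadic children of $I_\emptyset$. Let $T_\xi$ be the homothety of ratio $\rho$ that maps $I_\emptyset$ onto $I_\xi$. For $w=\xi_1\cdots\xi_t$, put $T_w:=T_{\xi_1}\circ\dots\circ T_{\xi_t}$ and $I_w:=T_w(I_\emptyset)$. Let $\Omega_w$ be the closure of $I_w\setminus\bigcup_\xi I_{w\xi}$.

Let $Y_w\in\mathbb Z^n$ be the coordinatewise integer part of $X_w$. Fix a triangulation of $\Omega_\emptyset$ in which no simplex meets two boundary components. Choose a continuous map $\Psi_w:\Omega_\emptyset\to\rn$, affine and invertible on each $n$-simplex, such that
$$
\Psi_w=\mathrm{id}\ \text{ on }\partial I_\emptyset,\qquad\Psi_w=Y_{w\xi}-Y_w+T_\xi^{-1}\ \text{ on }\partial I_\xi .
$$
Generic values at the interior vertices give such a map. Indeed, the boundary vertices of any one simplex have values prescribed by a single invertible affine map, so the determinant on that simplex is a nonzero polynomial in the free values. The increments $Y_{w\xi}-Y_w$ lie in a finite set, so we can choose all the $\Psi_w$ from a finite list.

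Define $\varphi:=\mathrm{id}$ outside $I_\emptyset$ and $\varphi:=Y_w+\Psi_w\circ T_w^{-1}$ on $\Omega_w$. On the remaining Cantor set, which is null, put $\varphi:=\infty$. The definitions agree on common boundaries. There is a constant $C_2$ such that $\varphi(\Omega_w)\subset B(X_w,C_2)$. Hence
\begin{equation}\label{eq-escape}
|\varphi|\ge t/2-C_2\qquad\text{on }I_w,\ w\in\Sigma^t .
\end{equation}
So $\varphi$ is continuous into $\rn\cup\{\infty\}$. Moreover, $f\circ\varphi$ is Lipschitz for every $f\in C_c^\infty(\rn)$, and therefore $\varphi\in\mathcal W^\theta$.

\medskip
{\bf Step 3: Boundedness.}
We verify Theorem \ref{thm-diff}(ii). Let $\|h\|_{\cm^d}\le1$, and write $\mathcal E(U):=\int_Uh(\varphi)|D\varphi|^\theta$. On each simplex $\Delta$ of $\Omega_w$, $w\in\Sigma^t$, the map $\varphi$ is affine, with all singular values $\simeq\rho^{-t}$. Thus $\mathcal E(U)\simeq\rho^{td}\int_{\varphi(U)}h$ for $U\subset\Delta$. Consequently, for every cube $Q$,
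\begin{equation}\label{eq-piece}
\mathcal E(Q\cap\Omega_w)\ls\ell(Q)^d,\qquad\mathcal E(Q\setminus I_\emptyset)\ls\ell(Q)^d,\qquad\mathcal E(\Omega_w)\ls\rho^{td}\int_{B(X_w,C_2)}h .
\end{equation}
Since $\rho^{jd}=2^{-nj}$ and $\kappa\theta>1$, the last estimate and \eqref{eq-walk} give
$$
\mathcal E(I_w)=\sum_{j\ge0}\sum_{w'\in\Sigma^j}\mathcal E(\Omega_{ww'})\ls\rho^{td}\sum_{j\ge0}(1+j)^{-\kappa\theta}\ls\ell(I_w)^d .
$$

Given a cube $Q$, let $t\ge0$ be the least integer with $\rho^t\le\ell(Q)$. Then $Q$ meets boundedly many cubes $I_w$ in each generation $s\le t$. A piece $\Omega_w$ of generation $s$ is at distance $\gs\rho^s$ from all pieces of generation at least $s+2$. So $Q$ meets pieces from only boundedly many generations $s<t$. Combining the bound for $\mathcal E(I_w)$ in generation $t$ with \eqref{eq-piece} for the earlier pieces, we get $\mathcal E(Q)\ls\ell(Q)^d$. Hence $\cc_\varphi$ is bounded on $\cq_\alpha(\rn)$.

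\medskip
{\bf Step 4: Failure of the content condition.}
Let $U_t:=\bigcup_{w\in\Sigma^t}I_w$. Each cube of generation $s\le t$ contains the proportion $\rho^{sd}$ of $U_t$. It follows that $|U_t|^{-1}\one_{U_t}$ has $\cm^d$-norm $\ls1$. By \eqref{eq-morrey}, $\ch^d_*(U_t)\gs1$ uniformly in $t$.

Take $Q=E=[-1,2]^n$ and $P=LE$. Then $\ch^d(E)\le L^{-d}\ell(P)^d$. The set $Q\cap\varphi^{-1}(E)$ contains $Q\setminus I_\emptyset$. By \eqref{eq-escape}, the set $Q\setminus\varphi^{-1}(3P)$ contains $U_t$ for large $t$. So both sets have essential content $\gs1$, whatever $L$ is. Thus Theorem \ref{thm-content}(iii) fails, and so does (ii).
\end{proof}

\section{Applications}\label{sec7}

\subsection{Monotonicity in the indices}

\begin{corollary}\label{cor-mono}
Suppose that $\cc_\varphi:\cq_\alpha(\rn)\to\cq_\gamma(\rmm)$ is bounded. Let $t>1$ satisfy $td<n$ and $te<m$. Then
$$\cc_\varphi:\cq_{(n-td)/2}(\rn)\to\cq_{(m-te)/2}(\rmm)$$
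is bounded. In particular, if $\cc_\varphi$ is bounded on $\cq_\alpha(\rn)$, then it is bounded on $\cq_{\alpha'}(\rn)$ for every $\alpha'\in(0,\alpha)$.
\end{corollary}

\begin{proof}
Tightness and $\hp$ do not depend on the indices. Fix a dyadic cube $Q$, and let $w_J$ be the sum of $\ell(I)^e$ over the dyadic cubes $I\subset Q$ with $\hp(I)=J$. By Corollary \ref{cor-adm} and Lemma \ref{lem-dual}, $\int w^*\,d\ch^d\ls\ell(Q)^e$.

The analogous sum for the exponent $te$ is at most $w_J^t$. Also $\ch^{td}(E)\le\ch^d(E)^t$ for every set $E$, and $\lambda\ch^d(\{w^*>\lambda\})\le\int w^*\,d\ch^d$. Therefore
$$
\int(w^*)^t\,d\ch^{td}\le t\int_0^\infty\lambda^{t-1}\ch^d(\{w^*>\lambda\})^t\,d\lambda\le t\Big(\int w^*\,d\ch^d\Big)^t\ls\ell(Q)^{te}.
$$
By Lemma \ref{lem-dual} again, $\varphi$ is $(td,te)$-admissible.
\end{proof}

\subsection{The sharp range for planar quasiregular mappings}

For $0<t<2$, put $t_K:=2Kt/(2+(K-1)t)$. We use two known results on $K$-quasiconformal maps $\psi$ of the plane. The first is the content estimate of Lacey, Sawyer and Uriarte-Tuero \cite{LSU}; see also the introduction of \cite{ACTUV}. For every compact subset $E$ of a disk $B$,
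\begin{equation}\label{eq-LSU}
\frac{\ch^{t_K}(\psi(E))}{(\diam\psi(B))^{t_K}}\le C(K,t)\left(\frac{\ch^t(E)}{(\diam B)^t}\right)^{t_K/(Kt)}.
\end{equation}
The second is due to Astala \cite{As}. For every $t\in(0,2)$, there are a set $E$ of Hausdorff dimension $t$ and a $K$-quasiconformal map $\psi$ with $\dim\psi(E)=t_K$.

Note that $d=2-2\alpha$ satisfies $d_K=2-2\alpha_K$.

\begin{proof}[Proof of Theorem \ref{thm-plane}]
{\bf Step 1: Quasiconformal maps.}
Let $\varphi$ be a $K$-quasiconformal map of $\rr^2$, and let $\psi:=\varphi^{-1}$ and $e:=d_K$. We check Theorem \ref{thm-content}(iii). Let $E\subset P$ be as in that statement, and let $B$ be the disk circumscribed about $P$. If $Q$ misses $\psi(P)$ or lies in $\psi(3P)$, the minimum is zero. Otherwise, quasisymmetry gives $\ell(Q)\gs\diam\psi(B)$. Then \eqref{eq-LSU} gives $\ch^e(\psi(E))\ls\eta^{e/(Kd)}\ell(Q)^e$, as required.

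\medskip
{\bf Step 2: Rational maps.}
Let $R$ be a rational map of degree $q\ge1$. We show that $\cc_R$ is bounded on $\cq_\alpha(\rr^2)$, with a bound depending only on $q$ and $\alpha$. By Corollary \ref{cor-mono}, we may assume that $\theta:=2\alpha>1$. If $f\in C_c^\infty(\rr^2)$, then $f\circ R$ is smooth, so $R\in\mathcal W^\theta$.

The derivative $R'$ has at most $4q$ finite zeros and poles, counted with multiplicity. Let $Z$ consist of these points and the origin. On each Whitney square $U$ of $\rr^2\setminus Z$, the function $|R'|$ is comparable to a constant $\lambda_U$. Since $R$ is at most $q$-to-one, for any square $Q$ and any $h\ge0$ we have
$$
\int_{Q\cap U}h(R)|R'|^\theta\ls\lambda_U^{-d}\int_{R(Q\cap U)}h\ls\|h\|_{\cm^d}\min\{\ell(Q),\ell(U)\}^d .
$$
There are $O(q)$ Whitney squares of each size, and only boundedly many with $\ell(U)\ge\ell(Q)$ meet $Q$. Summing over $U$ gives Theorem \ref{thm-diff}(ii).

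\medskip
{\bf Step 3: Quasiregular maps.}
By Sto\"ilow factorization \cite{AIM}, a nonconstant $K$-quasiregular self-map of the sphere can be written as $R\circ\varphi_0$. Here $R$ is rational of the same degree, and $\varphi_0$ is $K$-quasiconformal and fixes $\infty$. For continuous $f$, the function $f\circ R$ is continuous outside a finite set. So Steps 1 and 2, together with Proposition \ref{prop-ext}, prove the first assertion.

\medskip
{\bf Step 4: Sharpness.}
Let $\gamma>\alpha_K$, so that $e=2-2\gamma<d_K$. Choose $t<d$ with $t_K>e$. Astala's example gives a $K$-quasiconformal map $\psi$ of $\rr^2$ and a bounded set $E$ with $\ch^d(E)=0$ and $\ch^e(\psi(E))>0$. Put $\varphi:=\psi^{-1}$, and suppose that $\cc_\varphi:\cq_\alpha(\rr^2)\to\cq_\gamma(\rr^2)$ is bounded.

For any $N$, apply Lemma \ref{lem-cover} with $r=1$, and discard the squares that miss $E$. There is a square $Q$, independent of $N$, that contains $\psi(5J)$ for all the remaining $J$. Each $S_j$ covers $E$. So \eqref{eq-qsW} and \eqref{eq-G} give
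$$
N\,\ch^e(\psi(E))\ls\sum_{j=1}^N\sum_{J\in S_j}\big(\diam\psi(J)\big)^e\ls\sum_{j=1}^N\sum_{J\in S_j}W_Q(J)\ls\|\cc_\varphi\|^2\ell(Q)^e .
$$
This is impossible for large $N$.
\end{proof}

\begin{thebibliography}{99}
\addcontentsline{toc}{section}{References}
\small

\bibitem{Ad} D. R. Adams, A note on Choquet integrals with respect to Hausdorff capacity, in: Function Spaces and Applications (Lund, 1986), Lecture Notes in Math. 1302, Springer, 1988, 115--124.

\bibitem{As} K. Astala, Area distortion of quasiconformal mappings, Acta Math. 173 (1994), 37--60.

\bibitem{ACTUV} K. Astala, A. Clop, X. Tolsa, I. Uriarte-Tuero and J. Verdera, Quasiconformal distortion of Riesz capacities and Hausdorff measures in the plane, Amer. J. Math. 135 (2013), 17--52.

\bibitem{AIM} K. Astala, T. Iwaniec and G. Martin, Elliptic Partial Differential Equations and Quasiconformal Mappings in the Plane, Princeton University Press, 2009.

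\bibitem{AXZ} R. Aulaskari, J. Xiao and R. Zhao, On subspaces and subsets of BMOA and UBC, Analysis 15 (1995), 101--121.

\bibitem{BPP} I. Benjamini, R. Pemantle and Y. Peres, Unpredictable paths and percolation, Ann. Probab. 26 (1998), 1198--1211.

\bibitem{BS} M. Bonk and E. Saksman, Sobolev spaces and hyperbolic fillings, J. Reine Angew. Math. 737 (2018), 161--187.

\bibitem{BP} M. Bourdon and H. Pajot, Cohomologie $\ell_p$ et espaces de Besov, J. Reine Angew. Math. 558 (2003), 85--108.

\bibitem{BBM} J. Bourgain, H. Brezis and P. Mironescu, Another look at Sobolev spaces, in: Optimal Control and Partial Differential Equations, IOS Press, 2001, 439--455.

\bibitem{CS} Y.-W. Chen and D. Spector, On functions of bounded $\beta$-dimensional mean oscillation, arXiv:2207.06979.

\bibitem{DX} G. Dafni and J. Xiao, Some new tent spaces and duality theorems for fractional Carleson measures and $Q_\alpha(\rn)$, J. Funct. Anal. 208 (2004), 377--422.

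\bibitem{EJPX} M. Ess\'en, S. Janson, L. Peng and J. Xiao, $Q$ spaces of several real variables, Indiana Univ. Math. J. 49 (2000), 575--615.

\bibitem{GU} V. Gol'dshtein and A. Ukhlov, Geometric theory of composition operators on Sobolev spaces, arXiv:2212.07788.

\bibitem{Go} Y. Gotoh, On composition operators which preserve BMO, Pacific J. Math. 201 (2001), 289--307.

\bibitem{HM} O. H\"aggstr\"om and E. Mossel, Nearest-neighbor walks with low predictability profile and percolation in $2+\varepsilon$ dimensions, Ann. Probab. 26 (1998), 1212--1231.

\bibitem{HZ} B. Hu and X. Zhou, A non-testing characterization of bounded and compact composition operators on $\cq_p$ spaces, arXiv:2606.08907.

\bibitem{Jo} P. W. Jones, Homeomorphisms of the line which preserve BMO, Ark. Mat. 21 (1983), 229--231.

\bibitem{KXZZ} P. Koskela, J. Xiao, Y. R.-Y. Zhang and Y. Zhou, A quasiconformal composition problem for the $Q$-spaces, J. Eur. Math. Soc. 19 (2017), 1159--1187.

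\bibitem{LSU} M. T. Lacey, E. T. Sawyer and I. Uriarte-Tuero, Astala's conjecture on distortion of Hausdorff measures under quasiconformal maps in the plane, Acta Math. 204 (2010), 273--292.

\bibitem{LX} L. Liu and J. Xiao, A sharp capacity gauge solution to the open problem of quasisymmetric composition on $\cq_\alpha(\rn)$, arXiv:2608.27915.

\bibitem{Ng} H.-M. Nguyen, Some new characterizations of Sobolev spaces, J. Funct. Anal. 237 (2006), 689--720.

\bibitem{PS} A. C. Ponce and D. Spector, A boxing inequality for the fractional perimeter, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 20 (2020), 107--141.

\bibitem{Re} H. M. Reimann, Functions of bounded mean oscillation and quasiconformal mappings, Comment. Math. Helv. 49 (1974), 260--276.

\bibitem{WZ} Y. Wen and Y. Zhou, BMO preservation and quasiconformality, arXiv:2611.04451.

\bibitem{XZ} J. Xiao and Y. Zhou, A reverse quasiconformal composition problem for $Q_\alpha(\rn)$, Ark. Mat. 57 (2019), 451--469.

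\end{thebibliography}

\end{document}
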